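\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Def}{Definition}
\newcommand{\bpr}{\noindent{\bf Proof.} }
\newcommand{\bs}{~\hfill\rule{7pt}{7pt}\medskip}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\def\AE{{\cal AE}}
\def\NO{{\cal N}_1}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\supp{{\rm supp\,}}
\def\db{\bar\partial}
\def\e{\varepsilon}
\def\f{\varphi}

\begin{document}
\title{\bf Short Proofs of Favorov's Theorems on Almost Elliptic
Functions and Yosida's Normal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Favorov's criterion for an almost periodic
divisor with a regular indexing to be the divisor of an almost
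elliptic function, together with his product formula. The problem is
reduced to finding a bounded solution of one $\db$-equation, and is
then settled by the Cauchy--Pompeiu formula. One of the three
conditions of the criterion turns out to follow from the other two.

The same averaging argument, with Jensen's formula in place of the
Cauchy--Pompeiu formula, gives Favorov's description of the zeros and
poles of normal functions of the first category. Here two of the six
conditions follow from the rest.
\end{abstract}

\bigskip

Two classes of meromorphic functions in $\C$ generalize the elliptic
functions by means of the shifts $f(z+h)$, $h\in\C$. The first is due
to F.~Sunyer-i-Balaguer and the second to K.~Yosida. Convergence in
both definitions refers to the spherical metric.

\begin{Def}[\cite{S}]\label{dAE}
A nonconstant meromorphic function $f$ is almost elliptic, $f\in\AE$,
if every sequence of its shifts has a subsequence that converges
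uniformly in $\C$.
\end{Def}

\noindent By Bochner's criterion, this is equivalent to the original
definition in terms of almost periods (see \cite{S} and \S 3).

\begin{Def}[\cite{Y}]
A meromorphic function $f$ is normal of the first category,
$f\in\NO$, if every sequence of its shifts has a subsequence that
converges locally uniformly to a nonconstant function.
\end{Def}

A uniform limit of shifts of a nonconstant function is nonconstant,
so $\AE\subset\NO$.

S.~Favorov \cite{F} found all divisors of $\NO$-functions (Theorem 12
there), and all almost periodic divisors with a regular indexing that
belong to $\AE$-functions (Theorem 16 there). In both cases he
represented the function by a conditionally convergent product. Later
N.~Steinmetz \cite{St} obtained product expansions of
$\NO$-functions, and of more general ones, from the residue theorem.
We know of no proofs of the two criteria other than those in \cite{F}.

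Our main purpose is a simpler proof of the theorem on
$\AE$-functions. The proof in \cite{F} uses the representation of
$\NO$-functions, a partition of the plane into curvilinear
quadrilaterals, a series of estimates for singular integrals, and a
comparison of iterated limits of shifted divisors and functions. None
of these is needed below. We divide $f$ by a locally finite product
$H$ with the same zeros and poles, and study the equation satisfied by
the smooth function $\log(f/H)$.

Several ingredients have earlier sources. A factor like $H$ occurs in
\cite[Proposition 7]{F}, where it serves to estimate $\arg f$. Our
Proposition \ref{bohr} adapts H.~Bohr's proof that a bounded primitive
of an almost periodic function is almost periodic \cite{B}; for the
Poisson equation such a result is due to Y.~Sibuya \cite{Si}. Theorem
\ref{red} contains a version of Bohr's theorem on the argument of an
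almost periodic function, which we prove by the doubling argument of
D.~Hyers \cite{H}. The link between discrepancy and bounded vector
fields is the subject of \cite{ST}, and a related $\db$-problem for
stationary point processes is studied in \cite{SWY}. No result of
\cite{F} is used without proof.

The plan is the following.

In \S 1, we fix the notation and collect some elementary properties of
$\NO$-functions.

In \S 2, we prove the theorem on divisors of $\NO$-functions. The
later sections do not depend on it.

In \S 3, we reduce the problem for $\AE$-functions to a
$\db$-equation.

In \S 4, we solve this equation and prove the main theorem.

\head{\S 1. Elementary properties of $\NO$-functions}

We write a divisor as $D=((a_n),(b_n))$. The zeros $a_n$ and the poles
$b_n$ are repeated according to multiplicity, they have no finite
limit point, and $a_n\ne b_k$ for all $n,k$. The measure $\mu$ has
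mass $1$ at each $a_n$ and mass $-1$ at each $b_n$. Further, $m_1$ is
length, $m_2$ is area, $B(z,r)$ is an open disc, and
$\|\f\|=\sup_\C|\f|$. The mean values of $\f$ over $\partial B(z,r)$
and over $B(z,r)$ are denoted by $M_r\f(z)$ and $A_r\f(z)$. Unless
otherwise stated, the constants $C$ and those in $O(\cdot)$ depend
only on $D$ and $f$. We use Weyl's lemma in the following form: a
distribution $v$ is a smooth function if $\Delta v$ or $\db v$ is
smooth.

Consider the conditions
\begin{equation}\label{sep}
 \delta_0=\inf_{n,k}|a_n-b_k|>0,
\end{equation}
\begin{equation}\label{den}
 \sup_{z\in\C}|\mu|\big(\overline{B(z,1)}\big)<\infty.
\end{equation}
Suppose (\ref{den}) holds. Then a disc of radius $r\ge1$ contains
$O(r^2)$ points of $D$, and a neighborhood of fixed width of a curve
of length $l$ contains $O(l+1)$ of them. Moreover, there is
$\delta_1>0$ such that every $z$ is the center of a circle of radius
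$s\in[1,2]$ at distance at least $\delta_1$ from $\supp D$. Indeed,
each of the boundedly many points of $D$ in $B(z,3)$ excludes only an
interval of radii of length $2\delta_1$. We call such circles
{\it good}.

The next proposition is well known (see \cite[\S 1]{F} for its
history).

\begin{Pro}\label{el}
Let $f\in\NO$ have the divisor $D$. Then (\ref{sep}) and (\ref{den})
hold, and for each $\delta>0$
\begin{equation}\label{pz}
 |f(z)|\le C_\delta\ \hbox{ if }\ \inf_n|z-b_n|\ge\delta,\qquad
 |1/f(z)|\le C_\delta\ \hbox{ if }\ \inf_n|z-a_n|\ge\delta.
\end{equation}
Besides, all discs of some fixed radius contain both a zero and a pole.
\end{Pro}

\bpr By normality, $f$ is uniformly continuous in the spherical
metric. This gives (\ref{sep}). If (\ref{den}) or (\ref{pz}) fails
along a sequence $(z_k)$, we may assume that $f(z+z_k)$ tends to a
nonconstant function, and we get a contradiction with Hurwitz'
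theorem. If the discs $B(z_k,k)$ contain no poles, then by (\ref{pz})
every limit of $f(z+z_k)$ is bounded, hence constant, which is
impossible. For zeros, consider $1/f$. \bs

\head{\S 2. Zeros and poles of $\NO$-functions}

Put
$$
 N(z,r)=\int_1^r\frac{\mu(B(z,t))}{t}\,dt .
$$
Apart from its last sentence, the following is Theorem 12 of \cite{F}.

\begin{Th}\label{rep}
Let $0\notin\supp D$. A function $f\in\NO$ with the divisor $D$ exists
if and only if

a) (\ref{sep}) holds,

b) (\ref{den}) holds,

c) all discs of some fixed radius meet both $\{a_n\}$ and $\{b_n\}$,

d) $|N(z,r)|\le C$ for all $z\in\C$, $r>1$,

e) $\displaystyle\Big|\int_1^r\int_{B(z,t)}(w-z)\,d\mu(w)\,
\frac{dt}t\Big|\le Cr$ for all $z\in\C$, $r>1$,

f) $\displaystyle\int_{1\le|w|<r}w^{-2}d\mu(w)$ has a finite limit as
$r\to\infty$.

\noindent Every such function satisfies, locally uniformly,
\begin{equation}\label{prod1}
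 f(z)=f(0)e^{\alpha z}\lim_{r\to\infty}
 \frac{\prod_{|a_n|<r}(1-z/a_n)e^{z/a_n}}
      {\prod_{|b_n|<r}(1-z/b_n)e^{z/b_n}},
\end{equation}
where
$$
 \alpha=-\lim_{r\to\infty}\int_{|w|<r}
 \Big(\frac1w-\frac{\bar w}{r^2}\Big)d\mu(w).
$$
Conditions a)--d) alone are sufficient.
\end{Th}

\bpr Put $p(z)=-\int\log^+|z-w|^{-1}d\mu(w)$. If $f$ is any
meromorphic function with the divisor $D$ and $U=\log|f|$, then
Jensen's formula gives
\begin{equation}\label{jen}
 U=M_1U+p,\qquad M_rU=M_1U+N(\cdot,r).
\end{equation}

\noindent{\bf Necessity.} Proposition \ref{el} gives a), b), c), and a
uniform bound for $|U|$ on good circles. Since $N(z,s)$ is bounded for
$1\le s\le2$, the function $M_1U=U-p$ is bounded. The integral of
$\log^+|z-w|^{-1}|dz|$ over any circle is at most $2\pi$, and $O(r)$
points of $D$ lie within distance $1$ of a circle of radius $r\ge1$.
Hence (cf.\ \cite{E})
\begin{equation}\label{mean}
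 M_r|U|(z)\le C,\qquad z\in\C,\quad r\ge1.
\end{equation}
Together with (\ref{jen}), this proves d).

For $|z|<r$ the Poisson--Jensen formula reads, modulo $2\pi i$,
\begin{equation}\label{pj}
 \log\frac{f(z)}{f(0)}=
 \frac1\pi\int_0^{2\pi}\frac{z\,U(re^{i\theta})}{re^{i\theta}-z}\,d\theta
 +\int_{|w|<r}\log\frac{1-z/w}{1-z\bar w/r^2}\,d\mu(w).
\end{equation}
Let $\gamma_k$ be the Taylor coefficients of the left-hand side at
$0$, and let $s_k(t)=\int_{|w|<t}\bar w^kd\mu(w)$. Comparing the
coefficients of $z^k$ and using (\ref{mean}), we get for $r\ge1$
\begin{equation}\label{co}
 \frac1k\int_{|w|<r}\Big(\frac1{w^k}-\frac{\bar w^k}{r^{2k}}\Big)d\mu(w)
 =2\int_0^r\frac{s_k(t)}{t^{2k+1}}\,dt=-\gamma_k+J_k(r),
 \quad |J_k(r)|\le\frac C{r^k}.
\end{equation}

Take $k=1$. We see that $\alpha$ exists and equals $\gamma_1$.
Integration by parts gives
$$
 \int_1^r\frac{s_1(t)}t\,dt=\frac12\int_1^rt^2J_1'(t)\,dt=O(r).
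$$
After conjugation this is e) at $z=0$. The constant depends only on
that in (\ref{mean}). So e) holds for all $z\notin\supp D$, and by
continuity for all $z$.

Take $k=2$. Then $\int_r^{r+1}s_2(t)t^{-5}dt=O(r^{-2})$, while $s_2$
varies by $O(r^3)$ on $[r,r+1]$. Hence $s_2(r)=O(r^3)$, and (\ref{co})
gives f).

Finally, let $z$ lie in a fixed disc. Taylor's formula, the bound for
$s_2$, and (\ref{co}) with $k=1$ yield
$$
 -\int_{|w|<r}\log\Big(1-\frac{z\bar w}{r^2}\Big)d\mu(w)
 =\frac{zs_1(r)}{r^2}+O\Big(\frac1r\Big)
 =\alpha z+\int_{|w|<r}\frac zw\,d\mu(w)+O\Big(\frac1r\Big).
$$
The first integral in (\ref{pj}) is $O(1/r)$, so (\ref{prod1}) follows.

\medskip
\noindent{\bf Sufficiency.} Assume a)--d). We have
$N(z,R+1)-N(z,R)=O(1)$, and $\mu(B(z,t))$ varies by $O(R)$ on
$[R,R+1]$. Hence $\mu(B(z,R))=O(R)$. By Weierstrass' theorem there is
a meromorphic function $f_0$ with the divisor $D$. Put $U_0=\log|f_0|$
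and
$$
 q_R(z)=\frac2{R^2-1}\int_1^RN(z,r)\,r\,dr.
$$
By (\ref{jen}), $M_1U_0+q_R$ is the mean value of $U_0$ over the
annulus $1\le|w-z|<R$. Its Laplacian is therefore
$$
 \frac{2\,\mu(B(z,R)\setminus B(z,1))}{R^2-1}=O(1/R).
$$
By d), the functions $q_R$ have a weak-$*$ limit $q\in L^\infty(\C)$
along some sequence $R\to\infty$. By Weyl's lemma,
$M_1U_0+q=\Re\Phi$ almost everywhere, with $\Phi$ entire. Thus
$f=f_0e^{-\Phi}$ satisfies $\log|f|=p+O(1)$.

A disc of radius $\delta_0/2$ is free of poles or free of zeros. By b),
on the concentric disc of radius $\delta_0/4$ we have $|f|\le C$ or
$|1/f|\le C$, respectively. By Montel's theorem the shifts of $f$ form
a normal family. By c), every limit function takes both values $0$ and
$\infty$. So $f\in\NO$. \bs

\head{\S 3. Almost elliptic functions and the $\db$-equation}

Let $F$ be a continuous mapping from $\C$ to a complete metric space.
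A number $\tau$ is an {\it $\e$-almost period} of $F$ if the distance
between $F(z+\tau)$ and $F(z)$ is less than $\e$ for all $z$. The
mapping is {\it almost periodic} if for each $\e>0$ these numbers form
a {\it relatively dense} set, that is, one that meets all discs of
some fixed radius.

We use only Bochner's criterion: $F$ is almost periodic exactly when
every sequence of its shifts has a uniformly convergent subsequence
(see \cite{C}, \cite{S}). It implies that finitely many almost
periodic mappings have relatively dense sets of common $\e$-almost
periods. It also implies that an almost periodic mapping has
relatively compact range, and that a continuous mapping defined on the
closure of this range preserves almost periodicity.

For smooth $\f$ put
$$
 T_r\f(z)=\int_{|w|<r}\frac{\f(z+w)}{w}\,dm_2(w).
$$
The operator $T_r$ annihilates constants, commutes with $\db$, and
satisfies $\|T_r\f\|\le2\pi r\|\f\|$. The Cauchy--Pompeiu formula at
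the center of a disc is
\begin{equation}\label{cp}
 \f=M_r\f-\frac1\pi T_r\db\f.
\end{equation}
It follows that
\begin{equation}\label{cp1}
 \|\f-M_r\f\|\le2r\|\db\f\|,\qquad \|\f-A_r\f\|\le2r\|\db\f\|.
\end{equation}
Estimating the area of the symmetric difference of two discs, we also
get
\begin{equation}\label{ar}
 |A_r\f(z)-A_r\f(z')|\le2\|\f\|\,|z-z'|/r.
\end{equation}

\begin{Pro}\label{bohr}
If $v$ is smooth and bounded and $\db v$ is almost periodic, then $v$
is almost periodic.
\end{Pro}

\bpr Put $\f_\tau(z)=v(z+\tau)-v(z)$. Let $E(\e,L)$ be the set of all
$\tau$ such that $|\f_\tau(z)-\f_\tau(z')|<\e$ whenever $|z-z'|\le L$.
If $\tau$ is an $\eta$-almost period of $\db v$, then (\ref{cp1}) and
(\ref{ar}) bound this difference by $4r\eta+4\|v\|L/r$. Taking $r$
large and then $\eta$ small, we see that $E(\e,L)$ is relatively
dense. It is also symmetric about $0$.

Let $V$ be $\Re v$ or $\Im v$. Choose $z_1,z_2$ with
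$V(z_1)-V(z_2)>\sup V-\inf V-\e$. For $t\in E(\e,|z_1-z_2|)$ we have
$$
 V(z_1+t)>V(z_2+t)+\sup V-\inf V-2\e\ge\sup V-2\e.
$$
So there is $L$ such that every $z$ lies within distance $L$ of a
point $z'$ with $V(z')>\sup V-2\e$. For $\tau\in E(\e,L)$ we obtain
$$
 V(z+\tau)-V(z)<V(z'+\tau)-V(z')+\e<3\e.
$$
The same holds for $-\tau$. Hence $\tau$ is a $3\e$-almost period of
$V$. \bs

\begin{Def}[\cite{F}]\label{reg}
A divisor $D=((a_n)_{n\in\N},(b_n)_{n\in\N})$ is almost periodic with
a regular indexing if for each $\e>0$ there is a relatively dense set
of numbers $\tau$, each of which admits a bijection $\sigma$ of $\N$
with
\begin{equation}\label{bi}
 |a_n+\tau-a_{\sigma(n)}|<\e,\qquad|b_n+\tau-b_{\sigma(n)}|<\e,
 \qquad n\in\N.
\end{equation}
\end{Def}

For the rest of the paper $D$ is such a divisor, and
$c_n=(a_n+b_n)/2$. Take $\e=1$ in (\ref{bi}). Any point can be moved
into one fixed disc by a suitable $\tau$. Comparison with the finitely
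many points of $D$ near this disc gives (\ref{den}), and also a number
$\rho\ge1$ with $|a_n-b_n|\le\rho$ for all $n$. Thus the counting
estimates of \S 1 hold for the points $c_n$ as well.

Fix a smooth function $\chi$ equal to $0$ for $|z|\le\rho$ and to $1$
for $|z|\ge2\rho$. Using the branch of the logarithm that vanishes at
$z=\infty$, put
$$
 \ell_n(z)=\chi(z-c_n)\log\frac{z-a_n}{z-b_n},\qquad
 h_n(z)=\frac{z-a_n}{z-b_n}\,e^{-\ell_n(z)},\qquad
 g_n=-\frac1\pi\db\ell_n .
$$
The functions $\ell_n$ and $g_n$ are smooth and uniformly bounded in
$\C$. Outside $B_n=B(c_n,2\rho)$ we have $h_n=1$ and $g_n=0$, and each
point lies in a bounded number of the discs $B_n$. So we may define
$$
 H=\prod_nh_n,\qquad g=\sum_ng_n.
$$
On any disc, $H\exp\sum\ell_n$ is a rational function with the divisor
$D$, where the sum is over those $n$ for which $B_n$ meets the disc.
Therefore the meromorphic functions with the divisor $D$ are precisely
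\begin{equation}\label{fu}
 f=He^u,\qquad\hbox{where $u$ is smooth and }\ \db u=-\pi g.
\end{equation}

\begin{Pro}\label{Hg}
Assume (\ref{sep}). Then $g$ is almost periodic, $H$ is almost
periodic in the spherical metric, and (\ref{pz}) holds with $H$ in
place of $f$.
\end{Pro}

\bpr The values $g_n(z)$ and $h_n(z)$ are functions, independent of
$n$, of the pair $(x,y)=(z-a_n,z-b_n)$, $|x-y|\le\rho$. Both functions
are constant outside a compact set. The first is continuous, and the
second is continuous for $y\ne0$. So the first is bounded and
uniformly continuous, and the same is true of the second on each set
$|y|\ge\delta$. This gives the bound for $H$ in (\ref{pz}).
Interchanging $a_n$ and $b_n$ replaces $H$ by $1/H$ and gives the
other bound.

Let $\tau,\sigma$ satisfy (\ref{bi}). Compare the $n$-th term at $z$
with the $\sigma(n)$-th term at $z+\tau$; only boundedly many $n$
contribute. We find that $g(z+\tau)-g(z)\to0$ uniformly as $\e\to0$.
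Likewise, $H(z+\tau)-H(z)\to0$ uniformly at distance at least
$\delta_0/2$ from the poles, and $1/H(z+\tau)-1/H(z)\to0$ uniformly at
distance at least $\delta_0/2$ from the zeros. By (\ref{sep}), these
two sets cover $\C$. \bs

\begin{Th}\label{red}
Assume (\ref{sep}). The $\AE$-functions with the divisor $D$ are
precisely the functions $f=H\exp(i\,\Im(\beta z)+v)$, where
$\beta\in\C$ and $v$ is a bounded smooth solution of
\begin{equation}\label{eq}
 \db v=-\pi\Big(g-\frac{\bar\beta}{2\pi}\Big).
\end{equation}
\end{Th}

\bpr The substitution $u=i\,\Im(\beta z)+v$ turns the equation in
(\ref{fu}) into (\ref{eq}). If $v$ is a bounded solution, it is almost
periodic by Propositions \ref{bohr} and \ref{Hg}. Then $e^u$ is almost
periodic with values in a compact subset of $\C\setminus\{0\}$.
Multiplication is continuous on the product of the sphere and this
set, so $He^u\in\AE$.

Conversely, let $f=He^u\in\AE$. Let $\tau$ be a common $\e$-almost
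period of $f,H,g$, with $\e$ small, and put $\f(z)=u(z+\tau)-u(z)$. On
a good circle with center $z$, both $f$ and $H$ are bounded away from
$0$ and $\infty$ by (\ref{pz}). Hence $e^\f=1+O(\e)$ on this circle.
As the circle is connected, $\f=2\pi ik+O(\e)$ on it with a single
integer $k$. Since $\|\db\f\|\le\pi\e$, (\ref{cp1}) gives
$\f(z)=2\pi ik+O(\e)$, uniformly in $z$ and $\tau$. Fix $\e$ so small
that this error is at most $1/2$. By continuity, $k$ does not depend
on $z$. Thus, for a relatively dense set of $\tau$,
\begin{equation}\label{osc}
 |\f(z)-\f(z')|\le1,\qquad|\Re\f(z)|\le1,\qquad z,z'\in\C.
\end{equation}

By (\ref{osc}), the expression $u(z+w)-u(z)-u(w)$ changes by at most
$1$ when $\tau$ is added to $z$ or to $w$. Two such steps bring $z$
and $w$ into a fixed disc, so
$$
 |u(z+w)-u(z)-u(w)|\le C,\qquad z,w\in\C.
$$
Consecutive terms of the sequence $2^{-j}u(2^jz)$, $j\ge0$, therefore
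differ by at most $2^{-j-1}C$. Its limit $\Lambda$ is continuous and
additive, hence $\R$-linear, and $v=u-\Lambda$ is bounded. By the
second bound in (\ref{osc}) at $z=0$, the function $\Re\Lambda$ is
bounded on a relatively dense set, so it vanishes. Thus
$\Lambda(z)=i\,\Im(\beta z)$ for some $\beta$. \bs

\head{\S 4. Zeros and poles of almost elliptic functions}

Let $\nu$ be the measure with the masses $a_n-b_n$ at the points
$c_n$. Put $\nu^z(E)=\nu(E+z)$ and
$$
 K_r(z)=\int_{1\le|w|\le r}\frac{d\nu^z(w)}w
       =\sum_{1\le|c_n-z|\le r}\frac{a_n-b_n}{c_n-z}.
$$
Apart from its last sentence, the following is Theorem 16 of \cite{F}.

\begin{Th}\label{main}
Let $D$ be almost periodic with a regular indexing, and let
$0\notin\supp D$. A function $f\in\AE$ with the divisor $D$ exists if
and only if

a) (\ref{sep}) holds,

b) there is $\beta\in\C$ such that for all bounded convex sets $E$
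$$
 \Big|\nu(E)-\frac{\bar\beta}{2\pi}\,m_2(E)\Big|\le C(m_1(\partial E)+1),
$$

c) $\limsup_{r\to\infty}|K_r(z)-K_r(0)|\le C$ for all $z\in\C$.

\noindent Every such function satisfies, locally uniformly,
\begin{equation}\label{prod}
 f(z)=f(0)\,e^{\beta z/2}\lim_{r\to\infty}
 \prod_{|c_n|<r}\frac{1-z/a_n}{1-z/b_n}.
\end{equation}
Conditions a) and c) alone are sufficient.
\end{Th}

We first show that $\nu$ may be replaced by the smooth density $g$.

\begin{Lem}\label{cmp}
Uniformly over bounded convex sets $E$, points $z\in\C$, and
$r\ge5\rho$,
$$
 \int_Eg\,dm_2=\nu(E)+O(m_1(\partial E)+1),\qquad T_rg(z)=K_r(z)+O(1).
$$
\end{Lem}

\bpr The logarithm in $\ell_n$ is an odd function of $z-c_n$, so
\begin{equation}\label{ex}
 \ell_n(z)=\frac{a_n-b_n}{c_n-z}+O(|c_n-z|^{-3}),\qquad|c_n-z|\ge1.
\end{equation}
Apply (\ref{cp}) to $\ell_n$ and let $r\to\infty$. Then compare the
result with (\ref{ex}) as $z\to\infty$. This gives
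\begin{equation}\label{ct}
 \ell_n(z)=\int\frac{g_n(w)}{w-z}\,dm_2(w),\qquad
 \int g_n\,dm_2=a_n-b_n.
\end{equation}

If $B_n$ does not meet $\partial E$, the index $n$ contributes equally
to $\int_Eg\,dm_2$ and to $\nu(E)$. There are $O(m_1(\partial E)+1)$
other indices, and each contributes $O(1)$. This is the first
assertion.

Similarly, $O(r)$ of the discs $B_n$ meet $\partial B(z,r)$, and on
them $1/(w-z)=O(1/r)$. So (\ref{ct}) gives
$T_rg(z)=\sum_{|c_n-z|\le r}\ell_n(z)+O(1)$. The terms with
$|c_n-z|<1$ contribute $O(1)$. For the others use (\ref{ex}), noting
that $\sum_{|c_n-z|\ge1}|c_n-z|^{-3}\le C$. \bs

\noindent{\bf Proof of Theorem \ref{main}. Necessity.} Let $f\in\AE$
have the divisor $D$. Proposition \ref{el} gives a). Write $f=He^u$
with $u=i\,\Im(\beta z)+v$ as in Theorem \ref{red}. By (\ref{eq}),
Green's formula, and (\ref{cp}),
$$
 \Big|\int_E\Big(g-\frac{\bar\beta}{2\pi}\Big)dm_2\Big|
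 \le\frac{\|v\|}{2\pi}\,m_1(\partial E),\qquad
 |T_rg|=|v-M_rv|\le2\|v\|.
$$
By Lemma \ref{cmp}, these bounds give b) and c). Note that b),
applied to large discs, determines $\beta$ uniquely.

To prove (\ref{prod}), let $z$ lie in a fixed disc, let $r$ be large,
and put $k(w)=1/(w-z)-1/w$. The Cauchy--Pompeiu formula in $B(0,r)$
gives
$$
 u(z)-u(0)=\frac1{2\pi i}\int_{|w|=r}u\,k\,dw+\int_{|w|<r}g\,k\,dm_2.
$$
On the circle we have $k=O(r^{-2})$ and
$u(w)=\beta w/2-\bar\beta r^2/(2w)+v(w)$. These three terms contribute
$\beta z/2$, $0$, and $O(1/r)$, respectively. The bound $k=O(r^{-2})$
also holds on the $O(r)$ discs $B_n$ that meet the circle. So
(\ref{ct}) yields
$$
 u(z)-u(0)=\frac{\beta z}2+\sum_{|c_n|<r}\big(\ell_n(z)-\ell_n(0)\big)
 +O(1/r).
$$
Exponentiating and multiplying by
$H(z)/H(0)=\prod_{|c_n|<r}h_n(z)/h_n(0)$, we get (\ref{prod}), with
relative error $O(1/r)$.

\medskip
\noindent{\bf Sufficiency.} Assume a) and c). By Theorem \ref{red}, it
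is enough to find a bounded solution of (\ref{eq}) for some $\beta$.
Put $v_r(z)=T_rg(z)-T_rg(0)$. By (\ref{cp}), c), and Lemma \ref{cmp},
\begin{equation}\label{vr}
 \db v_r=T_r\db g=-\pi(g-M_rg),\qquad
 \limsup_{r\to\infty}|v_r(z)|\le C_1\quad\hbox{for all }z,
\end{equation}
with a constant $C_1$ independent of $z$.

We claim that on each disc $|z|\le s$, $s\ge1$, the functions $v_r$ are
bounded uniformly in $r>0$. This is clear on any bounded range of $r$,
so let $r\ge3s$. In the integral
$T_rg(z)=\int_{B(z,r)}g(w)(w-z)^{-1}dm_2(w)$ replace $B(z,r)$ by
$B(0,r)$. The error is $O(s)$, since the symmetric difference has area
$O(rs)$ and the integrand there is $O(1/r)$. Further,
$$
 \Big|\frac1{w-z}-\frac1w-\frac z{w^2}\Big|\le\frac{2s^2}{|w|^3},
 \qquad|w|\ge2s.
$$
Hence, with an error bound that depends on $s$ but not on $r$,
$$
 v_r(z)=zS_r+O(1),\qquad S_r=\int_{1<|w|<r}\frac{g(w)}{w^2}\,dm_2(w).
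$$
Taking $z=1$ and using (\ref{vr}), we see that $S_r$ is bounded. This
proves the claim.

Now average over the radius:
$$
 V_R=\frac2{R^2}\int_0^Rv_r\,r\,dr,\qquad \db V_R=-\pi(g-A_Rg).
$$
The functions $V_R$ are uniformly bounded on each disc, and
$\limsup_{R\to\infty}|V_R(z)|\le C_1$ for all $z$. Choose a sequence
$R\to\infty$ along which $V_R$ converges weakly in $L^2$ on every disc
to a function $v$, and $A_Rg(0)$ converges to a number
$\bar\beta/2\pi$. By Fatou's lemma, $|\int_Ev\,dm_2|\le C_1m_2(E)$ for
every disc $E$, so $|v|\le C_1$ almost everywhere. By (\ref{ar}),
$A_Rg\to\bar\beta/2\pi$ locally uniformly. Thus $v$ satisfies
(\ref{eq}) in the sense of distributions, and it is smooth by Weyl's
lemma. \bs

\end{document}
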